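\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{bm,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Exact asymptotics for the density of states of a confined, three-dimensional Coulomb gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The configurational density of states (CDOS) of $N$ charges in a sphere, with the Coulomb potential truncated at short distances, has been computed by Wang-Landau sampling for one system size. We derive its leading asymptotics, with proof, as $N\to\infty$ at fixed density. The result covers potential energies of both signs, from the scale $N^{2/3}$ of typical fluctuations to the scale $N^2$ of the edges of the spectrum. The logarithm of the CDOS has four branches: a cubic Debye-H\"uckel branch, a linear branch due to a dipole mode, and two square-root branches due to dense clusters. The cluster branch at negative energy exists because the truncated potential is thermodynamically unstable. Its amplitude is fixed by a variational constant $\gamma$, with $0.039<\gamma\le0.05$. From the CDOS we obtain the limiting caloric curve in closed form. It has negative heat capacity and a first-order jump, and the canonical and microcanonical ensembles are inequivalent.
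\end{abstract}

\maketitle

\section{Introduction}

The configurational density of states (CDOS) determines the equilibrium thermodynamics of a classical system, but it is rarely known for interacting particles. It can be sampled~\cite{Wang2001}, or recovered from the total density of states when the latter is given~\cite{DavisMaulen}. For a neutral Coulomb gas in a sphere, with the potential held constant below a distance $r_0$, Davis, Jain and Bora~\cite{DJB} sampled it for $N=210$. They found a kink at zero potential energy and fitted both sides by power laws with exponent $0.5731$. At that size they observed equivalent ensembles and no first-order transition. We know of no analytical determination of this CDOS.

Rigorous results for the two-component gas include Debye screening~\cite{BF1980} and the Debye-H\"uckel limit~\cite{Kennedy1983}, both for stable systems. Truncation is often regarded as a way to obtain such a system~\cite{DJB,Demyanov}. However, Fisher and Ruelle~\cite{FR1966} showed that a bounded potential can still cause collapse. Collapsing systems have been studied through Thirring's solvable model~\cite{Thirring1970} and by simulation~\cite{Posch1990,Prestipino2016}.

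Related questions arise in probability theory. Chatterjee and Harel~\cite{CH2020} proved that an excess of edges in a random geometric graph is produced by a dense cluster, at a cost given by a square root times a logarithm. Energy tails and localization have also been studied for charged polymers~\cite{Asselah,HKW}. In those problems the interaction has short range. In a Coulomb gas, clusters must compete with screening and with macroscopic charge separation.

Here we resolve this competition for the model of Ref.~\cite{DJB}. We obtain the leading term of both tails of the CDOS, including its constant, and locate the energies at which the dominant mechanism changes. We then show that the equivalence of ensembles seen at $N=210$ does not persist at large $N$. No simulations are used.

Section~\ref{model} presents the model and its instability, and Section~\ref{micro} defines the quantities to be computed. Section~\ref{methods} proves three estimates, from which Section~\ref{results} derives the CDOS and the thermodynamics. Section~\ref{concl} discusses the scope of the results.

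\section{Description of the model}
\label{model}

We use the units of Ref.~\cite{DJB}, $r_0=\phi_0=k_B=1$. There are $N$ particles with charges $\sigma_i=\pm1$, half of each sign, in a ball of radius $R$ and volume $V$. The kinetic energy is the usual one, and the potential energy is
\begin{equation}
\Phi=\sum_{i<j}\sigma_i\sigma_j\,v(|\bm r_i-\bm r_j|),\qquad v(r)=\frac1{\max(r,1)}.
\end{equation}
Limits are taken as $N\to\infty$ with $n=N/V$ converging to a positive, finite value. The letters $c$ and $C$ denote positive constants independent of $N$. We write $x\sim y$ if $x/y\to1$ and $x\ll y$ if $x/y\to0$.

For a signed measure $\mu$ with finite support and total variation $\|\mu\|$, let
\begin{equation}
W(\mu)=\frac12\iint v(|\bm x-\bm y|)\,d\mu(\bm x)\,d\mu(\bm y),\qquad
\gamma=\sup_{\|\mu\|\le1}\big[-W(\mu)\big].
\end{equation}
A group of $k$ particles with charge distribution $\mu$ has mutual energy $W(\mu)-k/2$. The Fourier transform of $v$ is $4\pi\sin q/q^3$, which changes sign, so $W$ can be negative. In fact,
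\begin{equation}
0.039<\gamma\le\tfrac1{20}.
\label{gamma}
\end{equation}

For the lower bound, put a charge $p$ at the origin and divide a charge $-(1-p)$ equally among the vertices of a regular tetrahedron of circumradius $1$. Then $2W=p^2-2p(1-p)+c_4(1-p)^2$, with $c_4=(1+3\sqrt{3/8})/4$. The minimum over $p$ is $-(1-c_4)/(3+c_4)<-0.078$.

For the upper bound, the function $\tilde v(r)=99/(90+20r^2)$ is a mixture of Gaussians and hence positive definite. It is therefore enough to check that $|v-\tilde v|\le1/10$. This is clear for $r\le1$. For $r\ge1$ it amounts to
\[
(r-1)(r^2-9r+45)\ge0\qquad\text{and}\qquad r^3+10r^2-45r+45\ge0 .
\]
The first inequality is evident. The second follows from $r^3\ge12r-16$ and $10r^2-33r+29>0$.

Large clusters are limited by the number of particles of each sign. For $0\le p\le1$, let $G_\pm(p)$ be the supremum of $\pm W(\mu)$ over measures with $\|\mu\|\le p$ whose positive and negative parts each have mass at most $1/2$. The functions $G_\pm(p)$ are nondecreasing and $G_\pm(p)/p^2$ are nonincreasing, so $G_\pm$ are continuous. For $p\le1/2$ we have $G_-=\gamma p^2$ and $G_+=p^2/2$. For $p\ge1/2$ we have $G_+=\frac18+\frac12(p-\frac12)^2$. The size of the smallest cluster that stores an energy $\pm t$ is then
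\begin{equation}
k_\pm(t)=\min\{k:\ N^2G_\pm(k/N)\ge t\}.
\end{equation}
It is always of order $\sqrt t$. In particular,
\begin{equation}
k_-(t)=\sqrt{t/\gamma}\quad(t\le\gamma N^2/4),\qquad k_+(t)=\sqrt{2t}\quad(t\le N^2/8).
\end{equation}

Four collinear points at unit spacing, with charges $(3,-7,7,-3)/20$, give $G_-(1)\ge3/80$. Thus the neutral gas has states of energy $-cN^2$, and it is unstable in the sense of Ref.~\cite{FR1966}. For $N=210$, the charges $(31,-74,74,-31)$ on these points give $\Phi=-1758\frac13$. This lies far below both the lowest sampled energy, $-535$, and the end point of the fit, $-627$, in Ref.~\cite{DJB}.

\section{Microcanonical thermodynamics}
\label{micro}

The CDOS is $\mathcal D(\phi)=\int d\bm r_1\cdots d\bm r_N\,\delta(\phi-\Phi)$. Equivalently, $V^{-N}\mathcal D$ is the law of $\Phi$ for independent positions uniform in the ball. We write $\Prob$ and $\Ex$ for this probability and its expectation. Since $v$ is flat near the origin, $\mathcal D$ has atoms, so we integrate it over energy bins.

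At total energy $E$, a configuration has weight $[E-\Phi]_+^{3N/2-1}$~\cite{Ray1991}. The entropy and temperature are given by
\begin{equation}
\eta(E)=V^N\,\Ex\,[E-\Phi]_+^{3N/2-1},\qquad S=S_0+\ln\eta,\qquad \frac1T=\frac{\partial\ln\eta}{\partial E}.
\label{eta}
\end{equation}

We will express the CDOS through
\begin{equation}
I_0(t)=\frac{t^3}{3\pi nN^2},\qquad a=\frac{4nR^2}{\pi}=\frac{3N}{\pi^2R},
\end{equation}
and the two rate functions
\begin{align}
I_-(t)&=\min_{0\le s\le t}\big\{I_0(t-s)+k_-(s)\ln\sqrt t\,\big\},\\
I_+(t)&=\min\big\{t/a,\ k_+(t)\ln\sqrt t\,\big\}.
\end{align}

For a given sign, call a sequence $t=t_N$ \emph{admissible} if $t\gg N^{2/3}$ and $t/N^2\to x\in[0,G_\pm(1))$, where $G_\pm$ takes the value $x$ at only one point. The last condition makes $k_\pm$ continuous at $x$. It always holds for the upper sign. For the lower sign it holds for all $x<\gamma/4$ and for all but countably many larger $x$.

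\section{Analytical methods}
\label{methods}

Fix a sign and an admissible sequence, and set
\[
h=\sqrt t,\qquad L=\ln N,\qquad \ell=L^4,\qquad J=I_\pm(t).
\]
Then $\ln h$ is of order $L$, and
\begin{equation}
J\to\infty,\qquad J\le ChL,\qquad J\le Ct^2N^{-6/5}L.
\label{J}
\end{equation}
For the lower sign, the last bound follows from $J\le I_0(t)^{3/5}(ChL)^{2/5}$. For the upper sign it follows from $J\le t/a$. We call an event \emph{negligible} if its probability is at most $e^{-AJ}$ for every fixed $A$ and all large $N$.

Let $u$ be the interaction between two uniformly charged shells of diameter $\ell$. It equals $(2-r/\ell)/\ell$ for $r\le\ell$ and $1/r$ beyond, and
\begin{equation}
\hat u(q)=\frac{4\pi}{q^2}\Big[\frac{\sin(q\ell/2)}{q\ell/2}\Big]^2 .
\end{equation}
Thus $u$ is positive definite, $0\le u\le u(0)=2/\ell$, and $w=v-u$ takes values in $[0,1]$ and vanishes for $r\ge\ell$. Let $\Phi_u$ be the energy computed with $u$ in place of $v$. It satisfies $\Phi_u\ge-N/\ell$. We denote by $U$ the integral operator with kernel $u$ on the ball, and by $\Pi$ the projection onto functions of zero mean.

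\subsection{Crowded cells}

Divide space into cubic cells of side $\ell$. At most $N$ cells meet the ball. Let $M_m$ be the number of particles in cells that contain at least $m$ particles. If $M_m\ge k$ for an integer $k\ge m$, then some $k$ particles lie in $j=\lceil k/m\rceil\le2k/m$ cells. Summing over the choice of these particles and cells gives
\begin{equation}
\Prob(M_m\ge k)\le\binom Nk N^j\Big(\frac{j\ell^3}V\Big)^k\le\Big(\frac{2en\ell^3N^{2/m}}m\Big)^k .
\label{union}
\end{equation}

From now on $m=h/L^3$. Cells with at least $m$ particles are called \emph{crowded}, and $M=M_m$. Since $M>0$ implies $M\ge m$, Eq.~\eqref{union} gives, uniformly in $k\ge0$,
\begin{equation}
\Prob(M\ge k)\le e^{-(1-o(1))k\ln h}.
\label{crowd}
\end{equation}
For the threshold $m_0=L^{13}$ the right side of Eq.~\eqref{union} is at most $e^{-k}$. Hence $M\le h\sqrt L$ and $M_{m_0}\le hL^2$ outside a negligible event.

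Let $\Phi_c$ be the mutual energy, computed with $v$, of the particles in crowded cells. We claim that, outside a negligible event,
\begin{equation}
|\Phi-\Phi_u-\Phi_c|\le Ct/\sqrt L .
\label{split}
\end{equation}

The difference has three parts. The $u$-energy among particles in crowded cells is at most $M^2/\ell\le t/L^3$ in absolute value. Their $w$-interaction with the other particles is at most $27mM\le27t/L^{5/2}$. What remains is $\frac12\sigma^TA\sigma$, where $A_{ij}=w(|\bm r_i-\bm r_j|)$ for distinct particles in uncrowded cells and $A_{ij}=0$ otherwise. If $n_\alpha$ are the occupation numbers of the uncrowded cells, then
\[
\|A\|\le27m,\qquad \|A\|_{\rm HS}^2\le27\sum_\alpha n_\alpha^2\le27(m_0N+mM_{m_0})\le27(L^{13}N+t).
\]

We may assign the charges at random after the positions have been drawn. They are then independent signs conditioned on neutrality, an event of probability at least $1/(N+1)$. For independent signs and a matrix with zero diagonal, the Hanson-Wright inequality~\cite{RV2013} states that
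\[
\Prob(|\sigma^TA\sigma|>y)\le2\exp\big[-c\min(y^2/\|A\|^2_{\rm HS},\ y/\|A\|)\big].
\]
At $y=t/\sqrt L$ the exponent is at least $c\min(t^2/(NL^{14}),\,t,\,hL^{5/2})$. By Eq.~\eqref{J} this is much larger than $J+L$, which proves Eq.~\eqref{split}.

\subsection{Negative long-range energy}

Let $\kappa^2=4\pi n\beta$, $b=\beta u(0)$ and
\[
\Lambda(\beta)=\frac{V\kappa^3}{12\pi}=\frac23\sqrt{\pi n}\,N\beta^{3/2}.
\]
Suppose that $N^{-2/3}\ll\beta\le1$. We show that, uniformly in the number $k$ and the positions of any particles held fixed,
\begin{equation}
\ln\Ex\big[e^{-\beta\Phi_u}\,\big|\,k\text{ fixed particles}\big]\le(1+o(1))\Lambda(\beta)+kb/2,
\label{DHup}
\end{equation}
and that
\begin{equation}
\ln\Ex\,e^{-\beta\Phi_u}\sim\Lambda(\beta)\qquad\text{if also }\beta\ell^2\to0 .
\label{DH}
\end{equation}
The method follows Kennedy~\cite{Kennedy1983} and uses the Gaussian domination of Fr\"ohlich and Park~\cite{FP1978}. We give the proof because we need fixed particle numbers, a growing ball and the conditioning in Eq.~\eqref{DHup}.

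Let $\varphi$ be a centered Gaussian field with covariance $\beta u$, and let $\langle\cdot\rangle$ be its expectation. A bar denotes the average of all spatial arguments over the ball. Put $\Delta=\varphi(\bm x)-\varphi(\bm y)$ and
\[
Q=1-\Big|\overline{e^{i\varphi}}\Big|^2=\overline{1-\cos\Delta},\qquad Y=\tfrac12\overline{\Delta^2},\qquad\text{so that}\quad Y-\tfrac1{24}\overline{\Delta^4}\le Q\le Y .
\]
We have $e^{-\beta\Phi_u}=e^{Nb/2}\langle e^{i\sum_j\sigma_j\varphi(\bm r_j)}\rangle$. Integrating over the free particles shows that the expectation in Eq.~\eqref{DHup} is at most $e^{Nb/2}\langle(1-Q)^{(N-k)/2}\rangle$, with equality for $k=0$.

Expand $\varphi-\overline\varphi=\sum_j\sqrt{c_j}\,\xi_je_j$. Here the $\xi_j$ are independent standard normal variables, the $c_j$ are the eigenvalues of $(\beta/V)\Pi U\Pi$, and $\overline{e_j}=0$, $\overline{e_ie_j}=\delta_{ij}$. Then
\[
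Y=\sum_jc_j\xi_j^2,\qquad 0\le b-\sum_jc_j=\beta\,\overline u\le C\beta/R .
\]

For $z\ge0$ let $\langle\cdot\rangle_z$ be the Gaussian measure reweighted by $e^{-zQ/2}$. Write $\partial_j=\partial/\partial\xi_j$ and $H_j=\xi_j^2/2+zQ/2$. Since $\partial_j^2Q\le2c_j$, integration by parts and the Cauchy-Schwarz inequality give
\[
1=\langle\xi_j\partial_jH_j\rangle_z^2\le\langle\xi_j^2\rangle_z\langle\partial_j^2H_j\rangle_z\le\langle\xi_j^2\rangle_z(1+zc_j).
\]

Next, expanding $\exp(\frac z2|\overline{e^{i\varphi}}|^2)$ expresses $e^{-zQ/2}$ as a positive mixture of functions $e^{iX}$, with $X$ real and linear in $\varphi$. For each of them and real $s$,
\[
|\langle e^{s\Delta+iX}\rangle|=e^{s^2\langle\Delta^2\rangle/2}\langle e^{iX}\rangle\le e^{s^2b}\langle e^{iX}\rangle .
\]
Therefore $\langle e^{s\Delta}\rangle_z\le e^{s^2b}$, and so $\langle\Delta^4\rangle_z\le Cb^2$. It follows that $\langle Q\rangle_z\ge\sum_jc_j/(1+zc_j)-Cb^2$. Integrating $\partial_z\ln\langle e^{-zQ/2}\rangle=-\langle Q\rangle_z/2$ from $0$ to $N-k$, and using $1-Q\le e^{-Q}$ and $\sum_jc_j\le b$, we find
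\begin{equation}
\ln\big\langle(1-Q)^{(N-k)/2}\big\rangle\le-\tfrac12\sum_j\ln(1+Nc_j)+kb/2+CNb^2 .
\end{equation}

For the reverse bound, reweight the Gaussian measure by $e^{-NY/2}$. The mean of $Y$ is then at most $b$, so $Y\le2b$ with probability at least $1/2$. On this event $(1-Q)^{N/2}\ge e^{-NY/2-2Nb^2}$. Hence
\begin{equation}
\ln\big\langle(1-Q)^{N/2}\big\rangle\ge-\tfrac12\sum_j\ln(1+Nc_j)-2Nb^2-\ln2 .
\end{equation}

With $f(x)=x-\ln(1+x)$, the common leading term of $\ln\Ex\,e^{-\beta\Phi_u}$ is
\[
\tfrac12Nb-\tfrac12\sum_j\ln(1+Nc_j)=\tfrac12\Tr f(n\beta U)+O(\beta R^2).
\]
We removed $\Pi$ by interlacing of eigenvalues, using $\|U\|\le CR^2$. All the errors, of order $1+Nb^2+\beta R^2$, are $o(\Lambda)$.

It remains to evaluate the trace, for which we use the Berezin-Lieb argument~\cite{BL}. Since $f$ is convex and increasing, Jensen's inequality gives
\begin{equation}
\Tr f(n\beta U)\le V\!\int\!\frac{d^3q}{(2\pi)^3}f(n\beta\hat u)\le V\!\int\!\frac{d^3q}{(2\pi)^3}f(\kappa^2/q^2)=2\Lambda .
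\end{equation}
This proves Eq.~\eqref{DHup}.

For a lower bound, let $\chi$ be a fixed smooth function dilated to have support radius $d$ and unit $L^2$ norm, with $1/\kappa\ll d\ll R$. The projectors onto the states $\chi(\bm x-\bm y)e^{i\bm q\cdot\bm x}$, with $|\bm y|\le R-d$, integrate against $d^3y\,d^3q/(2\pi)^3$ to an operator at most $1$. Jensen's inequality gives
\[
\Tr f(n\beta U)\ge(1-o(1))\,V\!\int\!\frac{d^3q}{(2\pi)^3}f(n\beta\tilde u(\bm q)),
\]
where $\tilde u$ is $\hat u$ averaged over momentum shifts of order $1/d$. If $\kappa\ell\to0$, then $\liminf n\beta\tilde u(\kappa\bm q)\ge1/q^2$ for each $\bm q\ne0$. Fatou's lemma gives $\Tr f(n\beta U)\ge(2-o(1))\Lambda$, which proves Eq.~\eqref{DH}.

We draw two consequences. For $r\gg N^{2/3}$ take $\beta=r^2/(\pi nN^2)$, so that $\beta r-\Lambda(\beta)=I_0(r)$. Apply Markov's inequality and Eq.~\eqref{DHup} to each term of the union bound~\eqref{union}. This gives
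\begin{equation}
\Prob(\Phi_u\le-r,\ M\ge k)\le\exp\big\{-(1-o(1))\,[I_0(r)+k\ln h]\big\}.
\label{jointminus}
\end{equation}
The condition $\beta\le1$ is no restriction, because the event is empty for $r>N/\ell$.

If also $r\le N^{5/6}$, Eq.~\eqref{DH} holds at every fixed multiple of this $\beta$. By the exponential Chebyshev inequality, $-\Phi_u/r\to1+\delta$ in probability under the weight $e^{-(1+\delta)^2\beta\Phi_u}$. Removing the weight and letting $\delta\to0$ gives the lower bound in
\begin{equation}
-\ln\Prob(\Phi_u\le-r)\sim I_0(r).
\label{DHtail}
\end{equation}

\subsection{Positive long-range energy}

We first compute the top eigenvalue of the Coulomb kernel on functions of zero mean in the ball. An eigenfunction with eigenvalue $4\pi R^2/q^2$ solves the Helmholtz equation, so it can be taken of the form $j_l(qr/R)Y_{lm}$. For $l\ge1$, matching its potential to $r^{-l-1}$ outside the ball requires $j_{l-1}(q)=0$. For $l=0$, the zero mean requires $j_1(q)=0$. The smallest root is $q=\pi$, at $l=1$, so the top eigenvalue is $4R^2/\pi$. Since $\hat u\le4\pi/q^2$, we get $\|n\Pi U\Pi\|\le a$.

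Let $\theta=\min(1/a,\,L^2/h)$. For fixed small $\delta>0$ we claim that, up to the probability of a negligible event,
\begin{equation}
\Prob(\Phi_u\ge r,\ M\ge k)\le\exp\big\{-(1-2\delta)\theta r-(1-o(1))k\ln h+o(J)\big\}.
\label{jointplus}
\end{equation}

Write $u(|\bm x-\bm y|)=(\psi(\bm x),\psi(\bm y))$ in a real Hilbert space. Pair the $i$th positive particle, at $\bm x_i$, with the $i$th negative one, at $\bm y_i$, and put
\[
d_i=\psi(\bm x_i)-\psi(\bm y_i),\qquad \Sigma=\sum_{i=1}^{N/2}d_i\otimes d_i .
\]
Then $\|d_i\|^2\le4/\ell$ and $\Tr\Sigma\le Nu(0)$. The nonzero spectrum of $\Ex\Sigma$ is that of $n\Pi U\Pi$. Hence $\|\Ex\Sigma\|\le1/\theta$ and $\|\Ex\Sigma\|_{\rm HS}\le Ca$.

We use the matrix Chernoff inequality in the following form~\cite[Thm.~7.2.1]{Tropp}. Let $\Sigma$ be a sum of independent positive semidefinite matrices of norm at most $\rho$, and let $\Ex\Sigma\le B$. Then, for $\delta\ge\rho/\|B\|$,
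\[
\Prob\big(\|\Sigma\|>(1+\delta)\|B\|\big)\le\frac{2\Tr B}{\|B\|}\Big[\frac{e^\delta}{(1+\delta)^{1+\delta}}\Big]^{\|B\|/\rho}.
\]
This extends to our operators through increasing finite-dimensional compressions. Obtain $B$ by raising the top eigenvalue of $\Ex\Sigma$ to $1/\theta$. The bound is then at most $2(N+1)e^{-chL^2}$. So $\theta\|\Sigma\|\le1+\delta$ outside a negligible event.

The mean of $\|\Sigma-\Ex\Sigma\|_{\rm HS}$ is at most $\sqrt N$, and changing one pair changes this norm by at most $1$. By the bounded differences inequality~\cite{McD}, it exceeds $\sqrt N+\sqrt{NJL}$ with probability at most $e^{-2JL}$. Since $\theta^2NL\to0$, we have $\theta^2\Tr\Sigma^2=o(J)$ outside a negligible event.

Now condition on the unordered pairs $\{\bm x_i,\bm y_i\}$, which fixes $\Sigma$ and $M$. Then
\[
\Phi_u=\tfrac12\Big\|\sum_i\zeta_id_i\Big\|^2-\tfrac12Nu(0),
\]
with independent signs $\zeta_i$. Put $\theta'=(1-2\delta)\theta$, so that $\theta'\|\Sigma\|\le1-\delta$. Linearizing the square with a Gaussian variable and using $\cosh x\le e^{x^2/2}$, we obtain
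\[
\Ex_\zeta\,e^{\theta'\Phi_u}\le e^{-\theta'Nu(0)/2}\det(1-\theta'\Sigma)^{-1/2}\le\exp\frac{\theta^2\Tr\Sigma^2}{4\delta}=e^{o(J)} .
\]
Markov's inequality and Eq.~\eqref{crowd} now give Eq.~\eqref{jointplus}.

\section{Results}
\label{results}

\begin{theorem}
\label{main}
For either sign and every admissible sequence $t$,
\begin{equation}
-\ln\Prob(\pm\Phi\ge t)\sim I_\pm(t).
\end{equation}
Moreover, for every fixed $\delta>0$,
\begin{equation}
\ln\int_{t\le\pm\phi\le(1+\delta)t}\mathcal D(\phi)\,d\phi=N\ln V-(1+o(1))\,I_\pm(t).
\label{bins}
\end{equation}
\end{theorem}

Table~\ref{branches} lists the resulting branches. The two crossover energies $t_\pm$ are found as follows. For $t\le\gamma N^2/4$, put $s=\lambda t$ and $\omega=\sqrt{t/\gamma}\,\ln\sqrt t/I_0(t)$. Then
\[
I_-(t)=I_0(t)\min_{0\le\lambda\le1}\big[(1-\lambda)^3+\omega\sqrt\lambda\,\big].
\]
The minimum is at $\lambda=0$ as long as $\omega$ exceeds
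\[
\omega_*=\max_\lambda\frac{1-(1-\lambda)^3}{\sqrt\lambda}\approx1.243 .
\]
At $\omega_*$ the minimizer jumps to $\lambda_*=(9-\sqrt{21})/10\approx0.442$, and it tends to $1$ as $\omega\to0$. On the positive side we equate the two terms of $I_+$. This gives
\begin{equation}
t_-\sim\Big(\frac{6\pi nN^2\ln N}{5\omega_*\sqrt\gamma}\Big)^{2/5},\qquad t_+\sim\frac89\,a^2\ln^2N .
\end{equation}

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
Energy range & $N\ln V-\ln\mathcal D$, binned as in Eq.~\eqref{bins} & Mechanism\\
\hline
$t_-\ll-\phi<\gamma N^2/4$ & $\frac12\sqrt{|\phi|/\gamma}\,\ln|\phi|$ & cluster of both signs\\
$N^{2/3}\ll-\phi<t_-$ & $|\phi|^3/(3\pi nN^2)$ & Debye-H\"uckel screening\\
$N^{2/3}\ll\phi<t_+$ & $\pi^2R\phi/(3N)$ & dipole mode\\
$t_+<\phi<N^2/8$ & $\sqrt{\phi/2}\,\ln\phi$ & cluster of one sign\\
\hline
\end{tabular}
\caption{Leading asymptotics of the CDOS.}
\label{branches}
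\end{table}

On the scale $N^2$, the logarithm of the CDOS thus has a cusp at $\phi=0$, in qualitative agreement with the kink found in Ref.~\cite{DJB}. The exponent is $1/2$ on both sides, and the ratio of the amplitudes is $1/\sqrt{2\gamma}$. On finer scales the cusp is replaced by the cubic and linear branches. The jump at $t_-$ resembles the formation of equilibrium droplets~\cite{BCK}. The linear branch is analogous to the negative-temperature states of two-dimensional plasmas~\cite{ET1974}.

\subsection{Proof of Theorem~\ref{main}}

\emph{Upper bound on the probability.} By Eq.~\eqref{split} and the definition of $G_\pm$, outside a negligible event,
\[
\pm\Phi\le\pm\Phi_u+N^2G_\pm(M/N)+o(t).
\]
Fix a small $\delta$ with $1/\delta$ an integer. If $\pm\Phi\ge t$, then for some $r\in\{0,\delta t,\dots,(1-\delta)t\}$ we have
\[
\pm\Phi_u\ge r\qquad\text{and}\qquad M\ge k_\pm\big([(1-2\delta)t-r]_+\big),
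\]
where the first condition is omitted for $r=0$.

For the lower sign, Eqs.~\eqref{crowd} and~\eqref{jointminus} bound the probability of each of these finitely many events by $\exp\{-(1-o(1))I_-((1-2\delta)t)\}$.

For the upper sign we use Eqs.~\eqref{crowd} and~\eqref{jointplus}. If $\theta=L^2/h$, every event with $r>0$ is negligible. If $\theta=1/a$, then $t\le a^2L^4\ll N^2$ and $k_+(s)=\sqrt{2s}$ is concave, so the exponent is smallest at an end of the interval $0\le r\le(1-2\delta)t$. In both cases each probability is at most $\exp\{-(1-2\delta-o(1))I_+((1-2\delta)t)\}$.

Finally, $I_\pm((1-2\delta)t)/J\to1$ as $N\to\infty$ and then $\delta\to0$. For $x=0$ this follows from the homogeneity of $I_0$ and $k_\pm$. For $x>0$ it follows from $I_\pm(t)\sim k_\pm(t)\ln h$ and admissibility.

\emph{Lower bound from the dipole mode.} Let $t\le a^2L^4$. Let $g$ be the bounded $l=1$ eigenfunction found above, normalized by $\overline{g^2}=1$. Draw particle $i$ with density $(1+\sigma_i\alpha g)/V$, where
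\[
aN\alpha^2/2=(1+\delta)t .
\]
Note that $\alpha\to0$. The relative entropy of this law with respect to $\Prob$ is $\mathcal H\sim N\alpha^2/2=(1+\delta)t/a$.

The mean charge density is $n\alpha g$, so the mean energy is $(1+o(1))aN\alpha^2/2+O(N/R)\sim(1+\delta)t$. The mean potential felt by one particle is $O(a\alpha+1/R)$, and the mean square of a pair term is $O(R^{-2})$. Decomposing $\Phi$ into orthogonal one-particle and two-particle terms gives
\begin{equation}
\operatorname{Var}\Phi\le C(Na^2\alpha^2+N^2/R^2)\le C(at+a^2)=o(t^2).
\label{var}
\end{equation}
So $\Phi\ge t$ with probability $P'\to1$ under the new law. The entropy inequality $-\ln\Prob(\Phi\ge t)\le(\mathcal H+\ln2)/P'$ gives the exponent $t/a$ as $\delta\to0$. For $t>a^2L^4$ this term does not attain the minimum in $I_+$.

\emph{Lower bound from screening and clusters.} For the lower sign, pass to a subsequence along which a minimizer $s$ in $I_-$ satisfies $s/t\to\lambda$. For the upper sign, set $\lambda=1$. We construct configurations in which a cluster carries a fraction $\lambda$ of the energy and a neutral gas carries the rest.

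Consider first a neutral gas of $N'\le N$ particles in the ball, and let $\mathcal B$ be a ball of fixed radius about the origin. Let $\mathcal G$ be the event that this gas has at most $h$ particles in $\mathcal B$ and that its energy satisfies $\pm\Phi\ge(1-\lambda-\delta)t$.

If $\lambda=1$, then $\Prob(\mathcal G)\to1$, by the mean and variance computed above at $\alpha=0$.

If $\lambda<1$, then $I_0(t)\le CJ\le ChL$, so $t\ll N^{5/6}$. We will have $N'=N-O(h)\sim N$, so the estimates of Section~\ref{methods} apply to this gas. Take $r=(1-\lambda+\delta)t$. By Eqs.~\eqref{jointminus} and~\eqref{DHtail}, the part of $\{\Phi_u\le-r\}$ on which $M\ge\delta h$ has vanishing relative probability. So does its intersection with any negligible event. On the remainder, $|\Phi_c|\le\delta^2t/2$, and $\mathcal B$ contains at most $M+8m\le h$ particles. Equation~\eqref{split} then gives $\Phi\le-(1-\lambda)t$ and
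\begin{equation}
-\ln\Prob(\mathcal G)\le(1+o(1))\,I_0\big((1-\lambda+\delta)t\big).
\label{gas}
\end{equation}
For $\lambda=0$ we take $N'=N$, and this already proves the required bound.

Now let $\lambda>0$. By the definition of $G_\pm$ and scaling, there is a finitely supported signed measure $\nu$, independent of $N$, with the following properties for large $N$. Both parts of $h\nu$ have mass at most $N/2$, and
\[
\pm W(\nu)\ge\lambda+3\delta,\qquad h\|\nu\|\le k_\pm\big((\lambda+5\delta)t\big).
\]
For each atom $\nu_j$, place $\lfloor h|\nu_j|\rfloor$ particles of its sign within a distance $\delta'$ of it. Let $k$ be the total number of these particles, and choose $\mathcal B$ to contain them. Since $v$ is Lipschitz, their energy satisfies $\pm\Phi\ge(\lambda+2\delta)t$ for a small fixed $\delta'$.

Add at most $k$ further particles, uniform in the ball, to make the group neutral. The energy that they add has mean absolute value at most $Ck^2/R=o(t)$. It is therefore below $\delta t$ in absolute value with probability at least $1/2$.

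The remaining particles form a neutral gas, which we require to lie in $\mathcal G$. Exchanging the positions of its positive and negative particles preserves both $\Prob$ and $\mathcal G$, and reverses its interaction with the group. This interaction thus has the favorable sign with conditional probability at least $1/2$, and then $\pm\Phi\ge t$ for the whole system.

The labels of the $k$ cluster particles can be chosen in at least $(N/2k)^k$ ways. For each choice we fix their assignment to the atoms and the labels of the neutralizing particles. Each configuration is counted at most $2^{2k+h}$ times, because $\mathcal B$ contains at most $2k+h$ particles. Hence
\[
\Prob(\pm\Phi\ge t)\ge\frac{\Prob(\mathcal G)}{4\cdot2^{2k+h}}\Big(\frac N{2k}\Big)^k\Big(\frac{4\pi\delta'^3}{3V}\Big)^k\ge\Prob(\mathcal G)\,e^{-k\ln h-Ch}.
\]
We use Eq.~\eqref{gas} when $\lambda<1$, and let $\delta\to0$. This gives the exponent $I_-(t)$ for the lower sign and $k_+(t)\ln h$ for the upper sign, and proves the first statement.

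\emph{Energy bins.} Choose $\lambda\in(1,1+\delta)$ such that $\lambda t$ is admissible. Since $G_\pm(p)/p^2$ is nonincreasing, $I_\pm(\lambda t)\ge\sqrt\lambda\,I_\pm(t)$. The tail beyond the bin therefore has vanishing relative weight, and Eq.~\eqref{bins} follows. \qed

\subsection{Thermodynamic properties}

The kinetic factor in Eq.~\eqref{eta} balances the cost of a cluster when the cluster contains of order $N/\ln N$ particles. The corresponding energy scale is $e_N=\gamma N^2/\ln^2N$. Let $z_*\approx0.797$ be the positive root of $1-z=e^{-2z}$, and let $\varepsilon_*=9z_*(1-z_*)\approx1.457$.

\begin{theorem}
\label{caloric}
Suppose that $E/e_N\to\varepsilon\in\mathbb R$, and put $F(y)=\frac32\ln[\varepsilon+y^2]_+-y$. Then
\begin{equation}
\frac1N\ln\eta(E)=\ln V+\frac32\ln e_N+\max_{y\ge0}F(y)+o(1),
\label{entropy}
\end{equation}
and the caloric curve is
\begin{equation}
T(E)\sim\frac{\gamma N}{\ln^2N}\times
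\begin{cases}
3+\sqrt{9-4\varepsilon},&\varepsilon<\varepsilon_*,\\
2\varepsilon/3,&\varepsilon>\varepsilon_*.
\end{cases}
\label{TE}
\end{equation}
\end{theorem}

\begin{proof}
Theorem~\ref{main} gives $-\ln\Prob(\Phi\le-y^2e_N)\sim yN$ for each $y>0$, while $\Phi/e_N\to0$ in probability. We also have $\Prob(\Phi\le-y^2e_N)\le e^{-cyN}$ uniformly in $y\ge1$. For $y^2e_N\le N^2/200$ this follows by applying the theorem to subsequences. For larger $y$ it follows by monotonicity, since $\Phi\ge-N^2$. Positive values of $\Phi$ only reduce the kinetic factor. Laplace's method now yields Eq.~\eqref{entropy}. It also shows that $\Phi/e_N$ concentrates at $-y^2$, with exponentially small tails, when $F$ has a unique maximizer $y$.

The stationary points of $F$ satisfy $\varepsilon+y^2=3y$, so they are $y_\pm=(3\pm\sqrt{9-4\varepsilon})/2$. The maximizer is $y_+$ for $\varepsilon\le0$, and it is $0$ for $\varepsilon\ge9/4$. In between, $F(y_+)-F(0)$ is strictly decreasing in $\varepsilon$. With $y_+=3z$ it equals $-\frac32\ln(1-z)-3z$, and $\varepsilon=9z(1-z)$. The maximizer therefore jumps from $y_+$ to $0$ at $\varepsilon_*$.

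By Eq.~\eqref{eta}, $(3N/2-1)T$ is the mean of $E-\Phi$ under the weight $[E-\Phi]_+^{3N/2-2}$, to which the same analysis applies. Thus $T\sim2e_N(\varepsilon+y^2)/(3N)$, which is Eq.~\eqref{TE}.
\end{proof}

The limiting heat capacity is negative for all $\varepsilon<\varepsilon_*$. At $\varepsilon_*$ the temperature drops by the factor $1-z_*\approx0.203$, independently of the density and of $\gamma$. Every extensive energy corresponds to $\varepsilon=0$, where $T\sim6\gamma N/\ln^2N$ diverges with $N$. The function $F$ has the form familiar from Thirring's model~\cite{Thirring1970,Posch1990}. Here it is derived from the pair potential, with the Coulomb tail included.

The same function shows that microcanonical Metropolis sampling~\cite{Ray1991} is slow for $0<\varepsilon<9/4$. A single-particle move changes $\Phi$ by at most $2N=o(e_N)$. To cross between the two local maxima of $F$, the chain must therefore pass through $y=y_-+o(1)$. Use the indicator of $\{\Phi>-y_-^2e_N\}$ as a test function for the spectral gap. The gap is at most $e^{-N\Delta_F+o(N)}$, where
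\[
\Delta_F=\min\{F(0),F(y_+)\}-F(y_-)>0 .
\]

\begin{theorem}
Let $\vartheta_c=\max_{0<p\le1}G_-(p)/p$, which lies in $[3/80,\,1/20]$. In the canonical ensemble at $T=\vartheta N/\ln N$, with $\vartheta>0$ fixed,
\begin{equation}
\frac{\ln\Ex\,e^{-\Phi/T}}{N\ln N}\longrightarrow\max_{0\le p\le1}\big[G_-(p)/\vartheta-p\big].
\label{canon}
\end{equation}
With probability tending to one, $\Phi=o(N^2)$ if $\vartheta>\vartheta_c$, and $\Phi\le-(\gamma/4-o(1))N^2$ if $\vartheta<\vartheta_c$. If $T\ll N/\ln N$, then $\Phi/N^2\to-G_-(1)$ in probability.
\end{theorem}

\begin{proof}
Let $p(x)=\min\{p:G_-(p)\ge x\}$, a left-continuous function. For a dense set of $x$ in $(0,G_-(1))$, Theorem~\ref{main} gives $-\ln\Prob(\Phi\le-xN^2)\sim p(x)N\ln N$. Also, $\Phi\ge-G_-(1)N^2-N/2$. Laplace's method on a fine partition gives Eq.~\eqref{canon}, together with concentration on the maximizers.

The maximum is attained only at $p=0$ when $\vartheta>\vartheta_c$, and it is positive when $\vartheta<\vartheta_c$. On $[0,1/2]$ the function $\gamma p^2/\vartheta-p$ is strictly convex, so a nonzero maximizer has $p\ge1/2$ and $G_-(p)\ge\gamma/4$. Finally, the relative weight of $\{\Phi>-(G_-(1)-\delta)N^2\}$ is at most $\exp(-\delta N^2/2T+CN\ln N)$. This vanishes when $T\ll N/\ln N$.
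\end{proof}

The canonical transition is thus also of first order, but it occurs on a different temperature scale. At every temperature in Eq.~\eqref{TE}, the canonical potential energy is of order $-N^2$, whereas the microcanonical one is $O(N^2/\ln^2N)$. The two ensembles are inequivalent.

\section{Concluding Remarks}
\label{concl}

We have determined the leading asymptotics of the CDOS of the truncated Coulomb gas at fixed density, for both signs of the energy. The negative cluster branch controls the thermodynamics at large $N$. It produces negative heat capacity, a first-order transition in each ensemble, and an exponentially slow regime for microcanonical sampling.

Two limitations remain. First, $\gamma$ and the function $G_-$ above $p=1/2$ are characterized variationally, and we do not know whether the tetrahedral cluster is optimal. The other three branches, and the caloric curve in reduced units, are fully explicit. Second, our errors are asymptotic. The cluster entropy contains a term $k\ln(1/n)$, which is of lower order at fixed $n$ but is large for $N=210$ and $R=276$. The theorems are therefore not a quantitative fit to the data of Ref.~\cite{DJB}. At that size, what we establish is that the spectrum extends more than three times lower than the sampled range.

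\end{document}
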